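# Generalized Dimers and Oligomers: Sharp Thresholds for Unbounded Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the power in a pair of Kerr waveguides with arbitrary gain, loss, detuning, complex couplings and unequal nonlinearities can grow without bound. For almost all parameter values, exactly one of three scenarios occurs: there is a compact global attractor; growing solutions exist but have measure zero; or an open set of inputs grows exponentially. We give the conditions separating these scenarios and a closed formula for the maximal growth rate. In particular, we prove that almost no input escapes to infinity in the focusing actively coupled dimer. We also find a robust oscillatory form of growth that a stability analysis of phase-locked solutions misses. The bound on the growth rate extends to every finite network. It is generically attained on chains and trees of any size whose coupling is predominantly conservative.

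## I. Introduction

Optical systems with gain and loss, especially $\mathcal{PT}$-symmetric ones, are a standard setting for non-Hermitian wave dynamics [1]. A basic question is whether the Kerr nonlinearity, which by itself conserves power, can hold the linear gain in check. For the standard $\mathcal{PT}$-symmetric dimer the answer is known through integrability [2–5], and the same route has been followed for other integrable dimers [6]. Growth bounds and growing solutions for finite $\mathcal{PT}$-symmetric lattices were obtained in [3].

Much less is known away from this symmetry. Alexeeva, Barashenkov, Rayanov and Flach [7] introduced a pair of lossy waveguides coupled through an active medium and reported no uncontrolled growth. Barashenkov, Jackson and Flach [5] showed that its exact growing solution is unstable for focusing nonlinearity, while the defocusing model has blow-up regimes. Xu, Kevrekidis and Saxena [8] embedded these models in the family

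$$
\begin{aligned}
\dot u_1&=(a_1+i\sigma)u_2+b_1u_1-iP_1|u_1|^2u_1,\\
\dot u_2&=(a_2+i\sigma)u_1+b_2u_2-iP_2|u_2|^2u_2 .
\end{aligned}\tag{1}
$$

They catalogued ten symmetric or antisymmetric subcases, largely through fixed points, bifurcations and simulations. Later work treated asymmetric couplers [9] and actively coupled trimers [10] in a similar way. To our knowledge, no sharp boundedness criterion for (1) has been given. Moreover, the instability of one growing solution does not exclude others.

Here we give a global classification of growth for the whole family, and in fact for an arbitrary linear part. One exponent, $\Lambda$, decides whether any solution escapes to infinity. A second, $\Lambda_*$, decides whether a set of positive measure does. The first exponent extends to oligomers, a direction proposed in [8].

We use several established ideas: weak limits of rapidly oscillating systems [11], averaging near resonances and separatrices [12], and the pendulum description of autoresonance and phase locking [13]. We also quote a realization theorem for formal solutions [14] and the center-stable manifold theorem [15].

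Section II defines the exponents and states the results. Section III proves them case by case and applies them to the models above. Section IV summarizes and lists what remains open.

## II. Theoretical Setup

Consider $n$ waveguides with nonzero real Kerr coefficients $P_j$. Taking $\sqrt{|P_j|}\,u_j$ as the new amplitudes gives

$$
\dot u_j=\sum_k m_{jk}u_k-i\eta_j|u_j|^2u_j,\qquad \eta_j=\operatorname{sgn}P_j .\tag{2}
$$

Here $M=(m_{jk})$ is any complex matrix, and we set $b_j=\operatorname{Re}m_{jj}$. For (1),

$$
m_{12}=(a_1+i\sigma)|P_1/P_2|^{1/2},\qquad m_{21}=(a_2+i\sigma)|P_2/P_1|^{1/2}.
$$

Solutions exist for all time, because the logarithmic derivative of $\sum|u_j|^2$ is bounded. We write $\|u\|=\max_j|u_j|$, and $C$ denotes positive constants independent of the solution.

A *cluster* is a nonempty set $S$ of sites with the same $\eta_j$. Define $\Lambda$ as the largest $\lambda$ for which there are a cluster $S$ and a positive semidefinite Hermitian matrix $G$ on $S$ with

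$$
G_{jj}=1,\qquad \operatorname{Re}\sum_{k\in S}m_{jk}G_{kj}=\lambda\quad(j\in S).\tag{3}
$$

The maximum exists by compactness. A *locked state* of rate $\lambda$ is a solution of (3) with $G_{kj}=e^{i(\varphi_k-\varphi_j)}$, that is,

$$
h_j(\varphi):=\operatorname{Re}\sum_{k\in S}m_{jk}e^{i(\varphi_k-\varphi_j)}=\lambda\quad(j\in S).
$$

It is *nondegenerate* if the $|S|-1$ differences of the $h_j$ have an invertible Jacobian with respect to the $|S|-1$ phase differences. A single site is a nondegenerate locked state of rate $b_j$.

**Theorem 1 (any number of sites).**

(a) For every $\mu>\Lambda$ there is $C$ such that all solutions satisfy
$$\|u(t)\|\le C\left[1+e^{\mu t}(1+\|u(0)\|)\right],\qquad t\ge0 .$$
In particular, if $\Lambda<0$ there is a compact global attractor.

(b) For each nondegenerate locked state of rate $\lambda>0$ there is a solution for which $e^{-\lambda t}\|u(t)\|$ has a finite positive limit. With the other coefficients fixed, all locked states are nondegenerate for almost every $(b_1,\dots,b_n)$.

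(c) Suppose the coupling graph has no cycles, and on each edge $m_{jk}m_{kj}\ne0$ and $\operatorname{Re}(m_{jk}m_{kj})\le0$. Then $\Lambda$ is the rate of a locked state, and
$$
\Lambda=\max_S\ \min_{\mu_j\ge0,\ \sum_S\mu_j=1}\Big[\sum_{j\in S}\mu_jb_j+\sum_{\text{edges }\{j,k\}\subset S}|\mu_jm_{jk}+\mu_k\bar m_{kj}|\Big].\tag{4}
$$

For couplings of the form (1), the sign condition in (c) reads $a_1a_2\le\sigma^2$. For dimers it is not needed.

For $n=2$ we use the intensities $I_j=|u_j|^2$ and the Stokes variables

$$N=\tfrac12(I_1+I_2),\qquad X=\tfrac12(I_1-I_2),\qquad w=Z+iY=\bar u_1u_2 .$$

Set $B=b_1+b_2$, $\beta=b_1-b_2$ and $\kappa=|m_{12}-\bar m_{21}|$. We call the dimer *non-locking* if $P_1P_2<0$ or $|\beta|>\kappa$, and *locking* if $P_1P_2>0$ and $|\beta|<\kappa$. In the locking case define

$$
c=\frac{2\eta_1\operatorname{Im}(m_{12}m_{21})}{\kappa},\quad d=\frac{|m_{21}|^2-|m_{12}|^2}{\kappa},\quad s=\frac\beta\kappa,\quad\chi=\sqrt{1-s^2},
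$$

$$
\lambda_{\rm c}=\tfrac12(B+ds+c\chi),\qquad \lambda_{\rm s}=\tfrac12(B+ds-c\chi).\tag{5}
$$

At high power, the relative phase will be governed by the pendulum

$$
\theta'=p,\qquad p'=\beta-\kappa\sin\theta,\qquad \theta\in\mathbb R/2\pi\mathbb Z,\tag{6}
$$

where a prime denotes $d/d\tau$. It has a center at $\theta_{\rm c}=\arcsin s$ and a saddle at $\theta_{\rm s}=\pi-\theta_{\rm c}$. For $\beta\ne0$, its closed orbits are the librations inside one homoclinic loop. For $\beta=0$ there are two mirror-image loops, and also two families of rotations. Put

$$
\ell_0(\theta)=\tfrac12(B+c\cos\theta+d\sin\theta),\qquad D(\theta)=2B-3\ell_0(\theta),
$$

so that $\ell_0(\theta_{\rm c})=\lambda_{\rm c}$ and $\ell_0(\theta_{\rm s})=\lambda_{\rm s}$. For a closed orbit $\gamma$, with time average $\langle\cdot\rangle$, let

$$
\lambda(\gamma)=\langle\ell_0\rangle,\qquad f(\gamma)=\oint_\gamma Dp^2\,d\tau .
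$$

Let $f_{\rm s}$ be the latter integral over one homoclinic loop. We call $\gamma$ *balanced* if $f(\gamma)=0$, and define

$$
\Lambda_*=\sup\big(\{b_1,b_2,\lambda_{\rm c}\}\cup\{\lambda(\gamma):\gamma\text{ balanced}\}\big).
$$

In the non-locking case we set $\Lambda_*=\max(b_1,b_2)$.

**Theorem 2 (locking and non-locking dimers).**

(a) In the non-locking case $\Lambda=\max(b_1,b_2)$. In the locking case $\Lambda=\max(b_1,b_2,\lambda_{\rm c},\lambda_{\rm s})$. If $\Lambda<0$, there is a compact global attractor. If $\Lambda>0$, it is the maximal exponential growth rate of $\|u\|$, and it is attained.

(b) If $\Lambda_*>0$, a nonempty open set of initial data grows exponentially.

(c) If $\Lambda_*<0<\Lambda$ and $f_{\rm s}\neq0$, there is $R$ such that almost every solution returns to $\{N<R\}$ at arbitrarily late times. The exceptional data lie in a countable union of $C^1$ hypersurfaces, and all of them grow at the rate $\lambda_{\rm s}$.

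(d) In the locking case with $\beta d\le0$, one may replace $\Lambda_*$ by $\max(b_1,b_2,\lambda_{\rm c})$ in (b) and (c), and omit the hypothesis $f_{\rm s}\ne0$. For $\beta d>0$ this replacement can fail.

Part (d) covers all locking dimers with $b_1=b_2$ or $|m_{12}|=|m_{21}|$. The detunings $\operatorname{Im}m_{jj}$ do not affect any of the thresholds.

## III. Catalogue of Parametric Cases

### A. Arbitrary $n$

#### 1. Arbitrary $m_{jk}$: the upper bound

We first show that

$$
\limsup_{\|u(0)\|\to\infty}\frac{\|u(1)\|}{\|u(0)\|}\le e^\Lambda.\tag{7}
$$

Take any sequence of solutions with $\rho=\|u(0)\|\to\infty$, and put $W_{jk}=u_j\bar u_k/\rho^2$. Then

$$
\dot W_{jk}=-i\rho^2(\eta_jW_{jj}-\eta_kW_{kk})W_{jk}+(MW+WM^\dagger)_{jk}.\tag{8}
$$

On $[0,1]$ the matrices $W$ are uniformly bounded, their traces are bounded away from zero, and their diagonal entries are uniformly Lipschitz. Along a subsequence, $W_{jj}\to x_j$ uniformly, and $W$ converges weak-$*$ in $L^\infty$ to a positive semidefinite matrix $W^\infty$.

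Divide (8) by $\rho^2$ and pass to the limit in distributions. Pass to the limit also in the undivided diagonal equations. For almost every $t$ this gives

$$
(\eta_jx_j-\eta_kx_k)W^\infty_{jk}=0,\qquad \dot x_j=2\operatorname{Re}(MW^\infty)_{jj}.\tag{9}
$$

Let $x=\max_jx_j>0$. Consider a time at which (9) holds and $x$ and all the $x_j$ are differentiable. Choose $l$ with $x_l=x$, and let $S=\{j:\eta_jx_j=\eta_lx\}$. This is a cluster.

For $j\in S$, the function $x-x_j$ has a minimum at this time, so $\dot x_j=\dot x$. Also $W^\infty_{kj}=0$ for $k\notin S$. Hence $G=W^\infty|_S/x$ satisfies (3) with $\lambda=\dot x/(2x)$. Thus $\dot x\le2\Lambda x$ almost everywhere, which proves (7).

For $\mu>\Lambda$ we conclude that $\|u(t+1)\|\le\max(e^\mu\|u(t)\|,C)$. Iteration gives the bound in Theorem 1(a). If $\Lambda<0$, choosing $\mu<0$ gives a ball that absorbs every bounded set, and hence a compact global attractor.

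#### 2. $\lambda>0$: realization of locked states

We use the following result of Le Gal and Sanz Sánchez [14, Theorems 1 and 2]. If a formal curve is invariant under a real $C^\infty$ vector field and is not contained in its formal singular locus, then each half-branch of the curve has a trajectory asymptotic to it.

Let $\varphi^0$ be a nondegenerate locked state on $S$. After relabelling, and conjugating if necessary, we may assume $1\in S$, $\eta_1=1$ and $\varphi^0_1=0$. Put

$$
\epsilon=1/|u_1|,\qquad u_j=u_1e^{\epsilon q_j+i\varphi_j}\ \ (j\in S\setminus\{1\}),\qquad u_k=u_1y_k\ \ (k\notin S).
$$

For $j\in S$ let $g_j=\operatorname{Re}[(Mu)_j/u_j]=h_j(\varphi)+O(\epsilon+|y|)$. Equation (2) becomes $\dot\epsilon=-\epsilon g_1$ together with

$$
\begin{aligned}
\epsilon\dot\varphi_j&=-2q_j+O(\epsilon),\\
\epsilon\dot q_j&=g_j-g_1+O(\epsilon),\\
\epsilon^2\dot y_k&=i(1-\eta_k|y_k|^2)y_k+O(\epsilon^2).
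\end{aligned}\tag{10}
$$

The right sides are real analytic near $(\epsilon,\varphi,q,y)=(0,\varphi^0,0,0)$ and vanish there. Their Jacobian in $(\varphi,q,y)$ is invertible, by nondegeneracy.

Substitute $d/dt=-\epsilon g_1\,d/d\epsilon$ and seek $(\varphi,q,y)$ as power series in $\epsilon$. At each order, the left sides involve only coefficients of lower order. The invertible Jacobian therefore determines a formal solution recursively.

Multiplying the vector field by $\epsilon^2$ makes it analytic. Its $\epsilon$-component along the formal curve is $-\lambda\epsilon^3+\dots\ne0$. The quoted theorem gives a trajectory with $\epsilon>0$ on which $(\varphi-\varphi^0,q,y)=O(\epsilon)$. There $\dot\epsilon=-\epsilon(\lambda+O(\epsilon))$, so $\epsilon e^{\lambda t}$ has a positive limit. The phase of $u_1$ is recovered by quadrature.

Finally, the map $(\lambda,\varphi)\mapsto(\lambda-h_j(\varphi)+b_j)_{j\in S}$ does not depend on the $b_j$. Locked states are the preimages of $(b_j)_{j\in S}$, and the degenerate ones are critical points. Sard's theorem completes the proof of Theorem 1(b).

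#### 3. $\operatorname{Re}(m_{jk}m_{kj})\le0$, no cycles

Assign to each edge of a cluster $S$ a number $z_{jk}=\bar z_{kj}$ in the closed unit disc, and put

$$h_j(z)=b_j+\sum_{k\in S\setminus\{j\}}\operatorname{Re}(m_{jk}z_{jk}),\qquad \Lambda'=\max_S\max_z\min_{j\in S}h_j(z).$$

Taking $z_{jk}=G_{kj}$ shows that $\Lambda\le\Lambda'$. By the minimax theorem, $\Lambda'$ equals the right side of (4).

Choose a smallest cluster $S$ attaining $\Lambda'$, and a saddle point $(z,\mu)$ of $\sum\mu_jh_j(z)$. Then $h_j(z)\ge\Lambda'$, with equality when $\mu_j>0$. Moreover, each $z_{jk}$ maximizes $\operatorname{Re}[(\mu_jm_{jk}+\mu_k\bar m_{kj})z_{jk}]$ over the disc.

On an edge with $\mu_j>0=\mu_k$ we have $z_{jk}=\bar m_{jk}/|m_{jk}|$. This edge contributes $\operatorname{Re}(m_{jk}m_{kj})/|m_{jk}|\le0$ to $h_k$. So if $\{k:\mu_k=0\}$ were nonempty, it would be a smaller cluster attaining $\Lambda'$. Hence all $\mu_j$ are positive and all $h_j(z)$ equal $\Lambda'$.

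If $|z_{jk}|<1$, then $\mu_jm_{jk}+\mu_k\bar m_{kj}=0$. Moving $z_{jk}$ in the direction $i\bar m_{jk}$ then changes neither $h_j$ nor $h_k$, so we may assume $|z_{jk}|=1$ on every edge. Since there are no cycles, $z_{jk}=e^{i(\varphi_k-\varphi_j)}$ for suitable phases. This is a locked state of rate $\Lambda'$, so $\Lambda'\le\Lambda$. Theorem 1(c) follows.

### B. $n=2$

We label the sites so that $\beta\ge0$. Relabelling reverses the signs of $\beta$, $d$, $\theta$ and $p$, and leaves all exponents unchanged.

If $P_1P_2<0$, the only clusters are single sites. If $P_1P_2>0$, we conjugate if necessary so that $\eta_1=\eta_2=1$. For $\kappa>0$, a constant phase shift of $u_2$ then gives

$$
m_{12}-\bar m_{21}=i\kappa,\qquad m_{12}+\bar m_{21}=c-id .\tag{11}
$$

With $z=G_{21}$, condition (3) on $S=\{1,2\}$ reads

$$\kappa\operatorname{Im}z=\beta,\qquad 2\lambda=B+c\operatorname{Re}z+d\operatorname{Im}z,\qquad |z|\le1 .$$

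The first equation, which also applies for $\kappa=0$, has no solution if $\beta>\kappa$. If $\beta<\kappa$, the extreme values of $\lambda$ occur at $z=\pm\chi+is$. These are locked states with the rates (5), and they are nondegenerate because $\kappa\chi\ne0$. Theorem 2(a) now follows from Theorem 1(a,b).

Away from resonance we use corrected intensities. Put $\Delta=\eta_1I_1-\eta_2I_2$. Then

$$\dot I_1=2b_1I_1+2\operatorname{Re}(m_{12}w),\qquad \dot I_2=2b_2I_2+2\operatorname{Re}(\bar m_{21}w),\qquad \dot w=i\Delta w+O(N).$$

For $\Delta\neq0$ define

$$J_1=I_1+\frac{2\operatorname{Re}(im_{12}w)}{\Delta},\qquad J_2=I_2+\frac{2\operatorname{Re}(i\bar m_{21}w)}{\Delta}.$$

Since $\dot\Delta=O(N)$ and $|\Delta|\le2N$, we obtain

$$
J_j=I_j+O(N/|\Delta|),\qquad \dot J_j=2b_jI_j+O(N^2/\Delta^2).\tag{12}
$$

#### 1. $b_1>0$

This is the single-site growth familiar from the $\mathcal{PT}$-symmetric case [3]. In the cone $I_2\le I_1/2$, both errors in (12) are $O(1)$. As long as the solution stays in the cone, it follows that

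$$|I_j(t)-I_j(0)e^{2b_jt}|\le Ce^{2b_1t}.$$

If $I_2(0)<I_1(0)/4$ and $I_1(0)>6C$, these estimates keep the solution strictly inside the cone forever. This open set of data grows at the rate $b_1$.

This settles the non-locking case. The rest of Section III B concerns locking dimers.

#### 2. $P_1P_2>0$, $0\le\beta<\kappa$: the resonant zone

Write $u_2/u_1=e^{-\xi+i\theta}$, $\omega=\sqrt{2|w|}$ and $\epsilon=1/\omega$. The exact equations are

$$\dot\xi=F,\qquad\dot\theta=\omega^2\sinh\xi+H,\qquad\dot\omega=\ell\omega .$$

With $A_\pm=(m_{12}e^{-\xi}\pm\bar m_{21}e^{\xi})e^{i\theta}$, the coefficients are

$$F=\beta+\operatorname{Re}A_-,\qquad H=\operatorname{Im}(m_{22}-m_{11}-A_+),\qquad \ell=\tfrac12(B+\operatorname{Re}A_+).$$

They satisfy $F_\xi=H_\theta=B-2\ell$. At $\xi=0$, (11) gives $F=\beta-\kappa\sin\theta$ and $\ell=\ell_0$.

Introduce $p=\omega\sinh\xi+\epsilon H$ and the fast time $d\tau=\omega\,dt$. Then $\theta'=p$ and

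$$p'=F\cosh\xi+\epsilon(B-\ell)p+\epsilon^2(H_\xi F-2\ell H).$$

Where $X/\sqrt N$ is bounded and $N$ is large, $\xi=\epsilon p+O(\epsilon^2)$ is an analytic function of $(\theta,p,\epsilon)$, and $X/\sqrt N=p/\sqrt2+O(\epsilon)$. Hence

$$
\theta'=p,\qquad p'=\beta-\kappa\sin\theta+\epsilon Dp+O(\epsilon^2),\qquad \epsilon'=-\epsilon^2\big(\ell_0+O(\epsilon)\big).\tag{13}
$$

This system is analytic across $\epsilon=0$, and the errors are uniform for bounded $p$.

Let $E=p^2/2+U(\theta)$, where $dU/d\theta=\kappa\sin\theta-\beta$ and $U(\theta_{\rm s})=0$. This energy is single-valued near the closed orbits and the loops. It satisfies

$$E'=\epsilon Dp^2+O(\epsilon^2|p|).\tag{14}$$

Consider a compact annulus of closed orbits, with periods $T(E)$. In action-angle variables, a smooth function with zero mean on each orbit is the derivative along (6) of another smooth function. Apply this to $\langle Dp^2\rangle-Dp^2$ and to $\langle\ell_0\rangle-\ell_0$. We obtain smooth functions $k_1,k_2$ of $(\theta,p)$ with

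$$
\frac{d}{dt}(E+\epsilon k_1)=\frac{f(E)}{T(E)}+O(\epsilon),\qquad
\frac{d}{dt}(\ln\omega+\epsilon k_2)=\lambda(E)+O(\epsilon).\tag{15}
$$

If $f(\gamma)\ne0$ and $\epsilon$ is small, the surface $E+\epsilon k_1=E(\gamma)$ lies close to $\gamma$ and can be crossed only in the direction given by the sign of $f(\gamma)$. We call it the *barrier* at $\gamma$.

Differentiating $f=\oint Dp\,d\theta$ also gives

$$\frac{df}{dE}=\oint D\,d\tau=T\,(2B-3\lambda).\tag{16}$$

#### 3. $b_1\le0$, $\Lambda_*>0$

Suppose a balanced orbit $\gamma$ has $\lambda(\gamma)>0$. Since $B\le0$, (16) gives $df/dE<0$ at $\gamma$. Thus $\gamma$ lies in a thin annulus on which $\lambda>0$ and whose two barriers point inward.

Start inside this annulus with $\omega$ large. By (15), $\ln\omega+\epsilon k_2$ increases at a rate bounded below. So $\epsilon$ stays small, the solution stays trapped, and $\epsilon\to0$. The first equation in (15) then gives $E\to E(\gamma)$, and the second gives the growth rate $\lambda(\gamma)$.

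If instead $\lambda_{\rm c}>0$, then $\ell_0>0$ and $D<0$ near the center. All small librations therefore have $f<0$. A solution starting inside one of their barriers with $\omega$ large stays there, and $\epsilon\to0$. By (15) it passes through every smaller barrier, so it tends to the center and grows at the rate $\lambda_{\rm c}$.

Together with Section III B 1, this proves Theorem 2(b).

#### 4. $\Lambda_*<0<\Lambda$, $f_{\rm s}\ne0$

Here $b_2\le b_1<0$ and $\lambda_{\rm c}<0<\lambda_{\rm s}$. Consider a solution with $N\ge R$ for all large $t$. The constant $R$ will be chosen large, depending only on $M$.

*Step 1: the solution eventually stays in a fixed range $|p|\le K'$.*

Put $\tilde N=(J_1+J_2)/2$ and $\tilde X=(J_1-J_2)/2$. In the zone $|X|\ge K\sqrt N$, with $K$ large, (12) gives

$$\tilde N=N\big(1+O(K^{-2})\big),\qquad \dot{\tilde N}\le b_1\tilde N .$$

The solution cannot remain in this zone forever. It therefore visits the middle zone $|X|<K\sqrt N$ at arbitrarily late times.

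If $\beta>0$, consider the two strips $K\le|X|/\sqrt N\le3K$. There the function $Q=\tilde X/\sqrt N$ satisfies

$$Q=X/\sqrt N+O(K^{-1}),\qquad \dot Q=\sqrt N\big(\beta+O(K^{-2})\big)+O(K)>0,$$

provided first $K$ and then $R$ is large. Each strip can thus be traversed only toward increasing $X/\sqrt N$. A solution that keeps visiting the middle zone must eventually satisfy $|X|\le3K\sqrt N$.

If $\beta=0$, rotations of large energy have $f=\pi B\sqrt{2E}+o(1)<0$. Two such rotations, one on each side of the middle zone, provide barriers that trap the solution.

*Step 2: the solution is eventually close to the separatrix.*

Let $\Sigma$ consist of the saddle and its loop or loops. We claim that, for any neighborhood of $\Sigma$, the solution eventually stays in it if $R$ is large enough.

As a closed orbit approaches $\Sigma$, $f$ tends to $f_{\rm s}$ or $2f_{\rm s}$. We may therefore place a barrier at a libration as close to $\Sigma$ as we wish. If $\beta=0$, we also place barriers at two rotations close to $\Sigma$.

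On the librations $f$ is analytic in $E$ and not identically zero. So we may place another barrier at a small libration inside which $\ell_0<0$. Each barrier is crossed at most once, and the solution eventually stays in one of the resulting cells.

It cannot stay in the cell around the center, where $\omega$ decays exponentially. Nor can it stay in an annulus of closed orbits. On such an annulus $\lambda<0$ wherever $f=0$, so by compactness $\lambda-Af^2/T<0$ throughout for some constant $A$. By (15),

$$\ln\omega+\epsilon k_2-A\int^{E+\epsilon k_1}f(E_1)\,dE_1$$

then decreases at a rate bounded away from zero. This contradicts $N\ge R$.

For $\beta=0$, only the thin cell containing $\Sigma$ remains.

For $\beta>0$, let $\Omega$ be the loop together with its interior. On a pendulum orbit with $p$ bounded for all time, energy conservation bounds the lift of $\theta$ to $\mathbb R$. Such an orbit is an equilibrium, a libration or the loop, so it lies in $\Omega$.

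Fix an open neighborhood $V$ of $\Omega$. By compactness, there is $\tau_0$ such that every pendulum orbit through $\{|p|\le K'\}\setminus V$ reaches $|p|>K'+1$ within time $\tau_0$, forward or backward. For small $\epsilon$, solutions of (13) through that set reach $|p|>K'$ within the same time. By Step 1, our solution eventually stays in $V$. It also stays outside the barrier just inside the loop, which proves the claim.

*Step 3: the solution makes only finitely many loops.*

Let $x=\theta-\theta_{\rm s}$, $r^2=x^2+p^2$ and $e=E/\epsilon$. By (13) and (14),

$$E'/\epsilon=Dp^2+O(\epsilon|p|),\qquad e'=Dp^2+O(|E|+\epsilon|p|).\tag{17}$$

In a small disc $r\le\delta$, and for small $\epsilon$,

$$(xp)'=p^2+\kappa\chi x^2+O(r^3+\epsilon r^2+\epsilon^2r)\ge r^2/C-C\epsilon^4,\qquad \epsilon'\le-\epsilon^2/C .$$

The second inequality uses $\lambda_{\rm s}>0$, and the constants do not depend on $\delta$. Integrate over any stay in the disc that begins with $\epsilon=\epsilon_{\rm in}$. However long the stay lasts,

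$$\int(r^2+\epsilon^2)\,d\tau\le C(\delta^2+\epsilon_{\rm in}).\tag{18}$$

Since $|E|\le Cr^2$ in the disc, (17) shows that the stay changes $e$ by $O(\delta^2+\epsilon_{\rm in})$. It changes $E$ by $\epsilon_{\rm in}\,O(\delta^2+\epsilon_{\rm in})$.

For fixed $\delta$, Step 2 and continuous dependence show that each late excursion outside the disc follows one loop for a bounded $\tau$-time. Along it,

$$\int Dp^2\,d\tau=f_{\rm s}+O(\delta^2)+o(1),\qquad E=o(1),$$

and $\epsilon$ changes by a factor $1+o(1)$. Here $o(1)$ refers to $R\to\infty$.

Suppose there are infinitely many excursions. Let $E_k,e_k,\epsilon_k$ be the values at the start of the $k$th. Choosing first $\delta$ small and then $R$ large, we obtain for all large $k$

$$
\frac{e_{k+1}-e_k}{f_{\rm s}}\ge\frac12,\qquad \frac{E_{k+1}-E_k}{f_{\rm s}}\ge\frac{\epsilon_k}2 .\tag{19}
$$

This fixes $R$. The first inequality makes $E_k/f_{\rm s}$ eventually positive, and the second makes it increasing. Hence $E_k$ does not tend to zero.

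On the other hand, $E_k$ is bounded, so (19) gives $\sum\epsilon_k<\infty$. Since $\epsilon$ decreases inside the disc, $\epsilon\to0$ along the whole solution. Step 2 now applies to arbitrarily small neighborhoods of $\Sigma$ and gives $E\to0$. This is a contradiction.

*Step 4: the remaining solutions form a null set.*

The solution eventually stays in the disc, so $\epsilon\to0$. By (18), $r^2$ is integrable. Its derivative is bounded, so $r\to0$. Therefore $d\ln\omega/dt\to\lambda_{\rm s}$.

The equilibrium $(\theta_{\rm s},0,0)$ of (13) has eigenvalues $0$ and $\pm\sqrt{\kappa\chi}$. By the center-stable manifold theorem [15], all forward orbits that stay sufficiently close to it lie on one two-dimensional $C^1$ manifold. Restoring the overall phase, the part of this manifold with $\epsilon>0$ becomes a hypersurface in $\mathbb C^2$.

Our solution lies on this hypersurface at some integer time. Its initial point thus belongs to one of countably many preimages under the flow. This proves Theorem 2(c).

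#### 5. $\beta d\le0$

If $\max(b_1,b_2,\lambda_{\rm c})>0$, then $\Lambda_*>0$ by definition. It remains to show that $\max(b_1,b_2,\lambda_{\rm c})<0<\lambda_{\rm s}$ implies $\Lambda_*<0$ and $f_{\rm s}\ne0$. These inequalities force $c<0$.

On a closed orbit put $\alpha=\langle\cos\theta\rangle$ and $\nu=\langle p^2\cos\theta\rangle/\langle p^2\rangle$. Averaging $p'$ and $(p^3)'$ gives $\langle\sin\theta\rangle=s$ and $\langle p^2\sin\theta\rangle=s\langle p^2\rangle$. Hence, for any locking dimer,

$$
2\lambda=B+c\alpha+ds,\qquad 2f=(B-3c\nu-3ds)\oint p^2d\tau .\tag{20}
$$

*Librations.* Put $\phi=\theta_{\rm s}-\theta\in(0,2\pi)$. Since $E<0$ and $s\ge0$,

$$p^2<-2U=2\kappa\big[\chi(1-\cos\phi)-s(\phi-\sin\phi)\big]\le2\kappa\chi(1-\cos\phi).$$

The identity $(\sin\theta-s)\cot(\phi/2)=\chi-\cos\theta$ gives

$$\big(-p^3\cot\tfrac\phi2\big)'=3\kappa p^2(\chi-\cos\theta)-\frac{p^4}{1-\cos\phi}.$$

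Averaging yields $0<3(\chi-\nu)<2\chi$, that is,

$$\chi/3<\nu<\chi .\tag{21}$$

With $c<0$ and $ds\le0$, it follows that

$$B-3c\nu-3ds\ge B-c\chi+ds=2\lambda_{\rm s}>0 .$$

So no libration is balanced. Passing to the separatrix gives $f_{\rm s}>0$.

*Rotations.* These occur only for $s=0$. Write $p^2=2\kappa y$, where $y=A+\cos\theta$ and $A>1$. Averaging $(p\sin\theta)'$ gives

$$2\langle y\cos\theta\rangle=\langle\sin^2\theta\rangle=1-\langle y\cos\theta\rangle+A\alpha .$$

Since $\langle y\rangle=A+\alpha$, this yields

$$3\nu+\alpha=\frac{\langle y\rangle^2-(A^2-1)}{\langle y\rangle}.$$

The functions $y^{1/2}$ and $y^{-1}$ are oppositely ordered. Chebyshev's integral inequality on $[0,2\pi]$ therefore gives

$$\langle y\rangle=\frac{\int y^{1/2}d\theta}{\int y^{-1/2}d\theta}>\frac{2\pi}{\int y^{-1}d\theta}=\sqrt{A^2-1}.$$

Thus $3\nu+\alpha>0$. A balanced rotation has $B=3c\nu$, so $2\lambda=c(3\nu+\alpha)<0$. The balanced rotations form a compact set, because $f\ne0$ near $\Sigma$ and at large energy. Hence $\Lambda_*<0$, which proves the first assertion of Theorem 2(d).

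#### 6. $\beta d>0$

Fix $b_2<b_1<0$ and $\kappa>\beta$. Choose a libration $\gamma$ so close to the loop that $\alpha<0$. This is possible because $\alpha\to-\chi$ there. Take $c<0$ and define $d$ by $3ds=B-3c\nu$. By (20), $\gamma$ is balanced, and

$$2\lambda(\gamma)=\tfrac43B+c(\alpha-\nu),\qquad 2\lambda_{\rm c}=\tfrac43B+c(\chi-\nu).$$

By (21), $\lambda_{\rm c}<0$, while $\lambda(\gamma)>0$ and $d>0$ for large $|c|$.

In this dimer both waveguides are lossy, and the only growing locked state is the unstable saddle. Nevertheless, by Section III B 3, an open set of inputs grows exponentially while the relative phase keeps oscillating along $\gamma$. The phenomenon persists under perturbation of the parameters, since $df/dE\neq0$ at $\gamma$. This completes the proof of Theorem 2.

The example occurs within (1), even with $a_1=a_2=a$. Recover $m_{12}$ and $m_{21}$ from (11), and choose $(a+i\sigma)^2=m_{12}m_{21}$ and $P_1,P_2>0$ with $P_1/P_2=|m_{12}/m_{21}|$.

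We can also check that Theorem 2 decides almost every dimer. Fix $0<\beta<\kappa$. Each of the conditions $b_j=0$, $\lambda_{\rm c}=0$, $\lambda_{\rm s}=0$ and $f_{\rm s}=0$ defines a plane in $(B,c,d)$-space. Off these planes, balanced orbits cannot accumulate at $\Sigma$, so the supremum defining $\Lambda_*$ is attained. It can vanish only if $f=\lambda=0$ on some libration. By (20), this confines $(B,c,d)$ to a smooth one-parameter family of lines, which has measure zero.

### C. Particular models

#### 1. $a_1=\pm a_2$, $b_1=\pm b_2$

The table gives the outcome for the ten cases of [8], with the labels used there. We take $\sigma\ne0$, $b=b_1\ne0$ and $a=a_1$, and leave aside $|\beta|=\kappa$.

| Case in [8] | Parameters | $\Lambda$ | Outcome |
|---|---|---|---|
| A.1, C.1 | $a_1=-a_2$, $b_1=b_2$ | $b$ | Pure decay or growth, as noted in [8] |
| B.1 | $a_1=a_2$, $b_1=b_2$, $P_1=P_2$ | $b+\lvert a\rvert$ | All three scenarios occur |
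| B.2 | $a_1=a_2$, $b_1=b_2$, $P_1=-P_2$ | $b$ | Global attractor if $b<0$; an open set grows if $b>0$ |
| B.3, $b^2<\sigma^2$ | $a_1=a_2$, $b_1=-b_2$, $P_1=P_2$ | $\max\big(\lvert b\rvert,\lvert a\rvert\sqrt{1-b^2/\sigma^2}\big)$ | An open set grows |
| A.2, A.3, B.4, C.2, C.3, rest of B.3 | $b_1=-b_2$ | $\lvert b\rvert$ | An open set grows |

In case B.1 we have $s=d=0$ and $c=2a\operatorname{sgn}(\sigma P_1)$. Suppose $b<0$ and $|a|>|b|$. If $a\sigma P_1>0$, an open set of inputs grows at the rate $b+|a|$. If $a\sigma P_1<0$, as in [7], almost every solution returns to a fixed ball at arbitrarily late times. This turns the local instability found in [5] into a statement about all solutions, valid also in the chaotic parameter region.

In case B.2, an arbitrarily weak loss confines every solution, however strong the active coupling is.

For $a_1=a_2=a$, $b_1=b_2=b$ and unequal Kerr coefficients of the same sign, (5) gives

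$$
\Lambda=b+\frac{2|a\sigma|\sqrt{P_1P_2}}{\sqrt{a^2(P_1-P_2)^2+\sigma^2(P_1+P_2)^2}} .
$$

For $a\ne0$ this is smaller than the linear growth rate $b+|a|$. Any Kerr mismatch therefore opens a range of losses in which the origin is unstable and yet all solutions are bounded.

#### 2. $n=3$, $m_{j,j\pm1}=a+i\sigma$, $m_{jj}=b$, $P_j=P$

This open chain is the actively coupled trimer of [10]. Let $\sigma\ne0$. Single sites and the cluster $\{1,3\}$ have rate $b$. Adjacent pairs have maximal rate $b+|a|$, attained at a nondegenerate locked state.

For the full cluster, we may average $G$ with its mirror image without changing $\lambda$. Then (3) reduces to the dimer problem with $m_{12}=a+i\sigma$ and $m_{21}=2m_{12}$. That dimer is also the exact dynamics on the invariant subspace $u_1=u_3$. Formula (5) gives

$$
\Lambda=b+|a|\max\Big(1,\frac{4|\sigma|}{\sqrt{a^2+9\sigma^2}}\Big).
$$

The trimer has a global attractor if $\Lambda<0$, and a solution growing at the rate $\Lambda$ if $\Lambda>0$. For $a\neq0$, this exponent is strictly below the linear rate $b+\sqrt2|a|$.

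## IV. Conclusions and Future Challenges

At high power, the Kerr effect decouples all waveguides except those whose nonlinear frequencies agree. This leads to an exponent $\Lambda$ that bounds the growth in any finite network. The bound is generically attained for dimers, and for chains and trees with predominantly conservative coupling. For dimers, a second exponent $\Lambda_*$ separates growth on an open set from growth on a null set. Together they classify escape to infinity for almost all parameter values.

Three questions remain open. First, we have not treated the borderline parameters, such as $|\beta|=\kappa$, $f_{\rm s}=0$ or a vanishing exponent. Second, Theorem 2(c) proves recurrence to a fixed ball, which is weaker than boundedness. Orbits close to the exceptional hypersurfaces make arbitrarily large excursions, and we do not know whether a typical chaotic orbit is bounded. Third, we do not claim that $\Lambda$ is sharp for general networks with cycles, such as plaquettes, or with strongly dissipative couplings. There the optimal matrix in (3) need not come from a locked state.
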